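\documentclass[11pt]{article}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem}
\usepackage[british]{babel}
\usepackage[a4paper,margin=3.4cm]{geometry}
\usepackage[hidelinks]{hyperref}

\newcommand{\Cat}{\mathbf{Cat}}
\newcommand{\sSet}{\mathbf{sSet}}
\newcommand{\Psh}{\mathscr{P}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Fun}{Fun}

\newtheoremstyle{numbered}{\topsep}{\topsep}{}{0pt}{\bfseries}{}{5pt}
  {\thmnumber{#2}\thmnote{\normalfont\ (#3).}}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{qst}[thm]{Question}
\newtheorem*{thm*}{Theorem}
\newtheorem*{dfn*}{Definition}
\theoremstyle{numbered}
\newtheorem{dfn}[thm]{}
\theoremstyle{remark}
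\newtheorem{rmk}[thm]{Remark}
\newtheorem{comm}[thm]{Comment}
\setlist{itemsep=0pt,topsep=1ex}

\title{Model structures for $(\infty,n)$-categories\\ on simplicial sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Simplicial sets, with the monomorphisms as cofibrations, are known to model $(\infty,n)$-categories for $n\le 1$, while the presheaf models in use for larger $n$ either add a marking or change the category of shapes.
We show that neither is necessary.
For each $n<\infty$, we construct a model structure on plain simplicial sets, with the monomorphisms as cofibrations, which is Quillen equivalent to complete $n$-fold Segal spaces.
The equivalence is an explicit subdivision, and for $n=1$ the model structure is Joyal's.
The main step is to prove that $(\infty,n)$-categories form a reflective full subcategory of simplicial spaces, so that one simplicial direction does the work of $n$.
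For every $n$, localising at the $\infty$-groupoids recovers the Kan--Quillen model structure.
Finally, we prove that for $n\ge 2$ no reflective embedding into simplicial spaces can interpret edges as morphisms, which explains why the usual nerves need a marking.
\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

Fix a natural number $n$.
The homotopy theory of $(\infty,n)$-categories is pinned down by the axioms of Barwick and Schommer-Pries \cite{BSP21}, and one may ask how little structure is needed to present it.
For $n\le 1$ the answer is familiar.
Simplicial sets, with the monomorphisms as cofibrations, present $\infty$-groupoids through the Kan--Quillen model structure and $(\infty,1)$-categories through the Joyal model structure.
For $n\ge 2$, the presheaf models fall into two families, according to how they make room for higher cells.

The first family enlarges the category of shapes.
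It includes Barwick's $n$-fold Segal spaces \cite{Bar05}, which use $n$ simplicial directions, Rezk's $\Theta_n$-spaces \cite{Rez10}, and Ara's $n$-quasi-categories \cite{Ara14}, as well as the recent descriptions by Gray cubes \cite{Cam22} and lax grids \cite{KN26}.
The second family keeps the shapes simple and adds a \emph{marking}, which records the cells that are to be regarded as invertible.
It includes Verity's complicial sets \cite{Ver08}, shown to be a model by Loubaton \cite{Lou22}, and their cubical counterpart \cite{DKM23}.

Chanavat and Hadzihasanovic \cite{CH24} construct model structures on \emph{diagrammatic sets}, whose shapes are rich enough for the marking to be redundant; the relation of these to the standard models is conjectured there and revisited in \cite{Cha26}.
They contrast this with the simplicial case, and observe that unmarked simplicial sets are not expected to model $(\infty,n)$-categories.
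There is a good reason for this expectation.
A simplicial map between the usual nerves of two $2$-categories is only a normal \emph{lax} functor \cite{BFB05}, and the marking is what makes it preserve composition.
Model structures on simplicial sets that refine Joyal's have been constructed \cite{Fel23}, but they describe weakenings of the notion of category rather than higher categories.

In this article we show that simplicial sets nevertheless suffice, for every finite $n$.
Our model has the following features:
\begin{itemize}
\item its objects are simplicial sets with no further structure, and its cofibrations are the monomorphisms;
\item it is equivalent to the standard models, through a functor that does nothing but reindex simplices;
\item it is the Joyal model structure when $n=1$, and for all $n$ its localisation at the $\infty$-groupoids is the Kan--Quillen model structure.
\end{itemize}
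The construction takes a few lines.
Write $\star$ for the ordinal sum of linear orders.

\begin{dfn*}
Let $e_m[p]$ be the ordinal sum $\cdots\star[p]\star[p]^\op\star[p]$ of $m$ copies of $[p]$ with alternating orientations.
The \emph{$n$-th subdivision} is the functor
\[
\eps_n\colon\Delta^n\to\Delta,\qquad
([p_1],\ldots,[p_n])\mapsto e_{2^{n-1}}[p_1]\star\cdots\star e_2[p_{n-1}]\star e_1[p_n].
\]
\end{dfn*}

\noindent Restriction along $\eps_n$ turns a simplicial set $K$ into an $n$-fold simplicial set $\eps_n^*K$, which generates an $(\infty,n)$-category in Barwick's sense.
For instance, $(\eps_2^*K)_{p,q}=K_{2p+q+2}$.
Our main theorem is the following.

\begin{thm*}
For each $n\ge 1$, simplicial sets carry a model structure in which
\begin{itemize}
\item the cofibrations are the monomorphisms,
\item a map $f$ is a weak equivalence precisely when $\eps_n^*f$ induces an equivalence of the generated $(\infty,n)$-categories.
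\end{itemize}
The functor $\eps_n^*$ is a left Quillen equivalence from this model structure to the model structure for complete $n$-fold Segal spaces.
\end{thm*}

\noindent It is deduced from a statement that does not mention model structures.

\begin{thm*}
Right Kan extension along $\eps_n$ embeds the $\infty$-category of $(\infty,n)$-categories as a reflective full subcategory of the $\infty$-category of simplicial spaces.
\end{thm*}

\noindent In other words, there is a single cosimplicial object which is dense in $(\infty,n)$-categories.
We know of no earlier example for $n\ge 2$.
The ingredients of $\eps_n$ are classical: $e_2$ is the edgewise subdivision \cite{Seg73}, whose right adjoint underlies Barwick's construction of $\infty$-categories of spans \cite{Bar17}, and restriction along an ordinal sum is Illusie's total d\'ecalage \cite{Ill72}.
The closest earlier result in form is the equivalence between $2$-Segal objects and stable augmented double Segal objects \cite{BOORS21}, which is also given by restriction and right Kan extension along an ordinal sum.
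The passage from spaces to sets follows Joyal and Tierney \cite{JT07}; see also \cite{Cis06,Ara14}.

\subsection*{Edges and morphisms}

In our model, an edge of the nerve of an $(\infty,n)$-category is not a morphism, but a zigzag of $2^{n-1}$ morphisms; for $n=2$ it is a cospan.
Some such departure is unavoidable.
We prove that, for $n\ge 2$, under \emph{any} reflective embedding of $(\infty,n)$-categories into simplicial spaces, the universal edge contains no morphism between its two endpoints.
So the expectation recalled above is correct for all nerves in which an edge determines a morphism.

The zigzags are also what makes the proof work.
We must show that the counit, which forgets all of a simplex of the nerve except for one distinguished part, is an equivalence.
The vertices of this simplex are divided into $2m-1$ blocks, where $m=2^{n-1}$, and its objects are indexed by weakly increasing $m$-tuples of vertices.
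The distinguished tuples have their $t$-th entry in the $t$-th block.
By the pigeonhole principle, any other tuple either has two consecutive entries in one block, or has one entry among the first $m$ blocks and one among the others.
In the first case the alternation of orientations, and in the second the globularity of $n$-fold Segal spaces, turns natural transformations supported on such tuples into invertible homotopies.
This allows us to discard them.

\subsection*{Structure of the article}

Section~\ref{sec:background} recalls complete Segal spaces and their iterates, and collects some criteria for equivalences.
In Section~\ref{sec:nerve}, we define the nerve and describe its simplices as diagrams indexed by labelled posets.
Section~\ref{sec:faithful} contains the main argument, which proves that the nerve is fully faithful (Theorem~\ref{thm:faithful}).
In Section~\ref{sec:model}, we construct the model structures (Theorem~\ref{thm:model}), identify their localisations (Corollary~\ref{cor:localisations}), and prove that edges cannot be morphisms (Proposition~\ref{prop:edges}).
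Section~\ref{sec:outlook} discusses what remains open, in particular the case $n=\infty$, which our method does not cover.

\section{Background on Segal spaces}\label{sec:background}

\begin{dfn}[Presheaves]
We say $\infty$-category for $(\infty,1)$-category, and follow \cite{Lur09}.
For a small category $A$, we let $\Psh(A)$ be the $\infty$-category of presheaves of spaces on $A$.
We identify objects of $A$ with representable presheaves, and write $Y^T$ for the internal hom and $|T|$ for the colimit of $T$.
Presheaves of sets are regarded as presheaves of discrete spaces; this preserves products, and pushouts along monomorphisms.
The external product of $T\in\Psh(A)$ and $T'\in\Psh(B)$ is $T\boxtimes T'\in\Psh(A\times B)$.
For $u\colon A\to B$, the restriction functor $u^*$ has a right adjoint, given by $(u_*X)(b)=\Map(u^*b,X)$.

We take $\Delta$ to be the category of non-empty finite linear orders.
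We write $\Delta[\Lambda]$ for the simplicial set represented by $\Lambda$, and $\Delta^n$ for the product of $n$ copies of $\Delta$.
The factors of such a product are called \emph{directions}.
To \emph{restrict} a presheaf to some of the directions is to set the other variables equal to $[0]$.
\end{dfn}

\begin{lem}\label{lem:levelwise}
Let $f\colon T\to T'$ be a morphism and $Y$ an object of $\Psh(A\times B)$.
If $\Map(f(-,b),Y(-,b'))$ is an equivalence for all $b,b'\in B$, then $\Map(f,Y)$ is an equivalence.
\end{lem}
\begin{proof}
The space $\Map(T,Y)$ is the end of $(b,b')\mapsto\Map(T(-,b),Y(-,b'))$.
\end{proof}

\begin{rmk}\label{rmk:families}
All our homotopies arise as follows.
Let $F$ be a functor from $A$ to presheaves of sets on $B$, let $Y\in\Psh(B)$, and let $E(a)=\Map(Fa,Y)$.
Let $K$ be a presheaf of sets on $A$.
Suppose given, for each $\kappa\in K(a)$, an endomorphism $\theta_\kappa$ of $Fa$, such that $F\alpha\circ\theta_{\alpha^*\kappa}=\theta_\kappa\circ F\alpha$ for all $\alpha\colon a'\to a$.
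This is a natural endomorphism of the restriction of $F$ to the category of elements of $K$, so it induces a morphism $E\times K\to E$ in $\Psh(A)$.
\end{rmk}

\begin{dfn}[Rezk equivalence]
We identify $\infty$-categories with complete Segal spaces \cite{Rez01}, and posets with their nerves.
Complete Segal spaces form a reflective subcategory $\Cat_1$ of $\Psh(\Delta)$.
The reflection $\ell_1$ preserves finite products, and every object of $\ell_1T$ is equivalent to the image of a vertex of $T$.
A \emph{Rezk equivalence} is a morphism inverted by $\ell_1$.
A presheaf $Y$ on $\Delta\times B$ is \emph{complete Segal in the direction $\Delta$} if each $Y(-,b)$ is a complete Segal space.
\end{dfn}

\begin{lem}\label{lem:hom}
If $Y\in\Psh(\Delta\times B)$ is complete Segal in the direction $\Delta$, then so is $Y^T$, for every $T$.
\end{lem}
\begin{proof}
Let $g$ be a Rezk equivalence and $b\in B$.
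At each object of $B$, the morphism $T\times(g\boxtimes b)$ is the product of $g$ with a simplicial space, hence a Rezk equivalence.
Now apply Lemma~\ref{lem:levelwise}.
\end{proof}

\begin{lem}\label{lem:retract}
Let $f\colon T\to T'$ be a morphism of simplicial spaces with a section $s$ which is an equivalence on vertices.
Suppose that there is a homotopy $H\colon T\times\Delta[1]\to T$ between $\id_T$ and $sf$, in either direction, whose restriction along $s$ is constant.
Then $f$ is a Rezk equivalence.
\end{lem}
\begin{proof}
The homotopy induces a natural transformation between the identity of $\ell_1T$ and $\ell_1(sf)$.
Every object of $\ell_1T$ comes from a vertex of $T'$, so every component is invertible.
\end{proof}

\begin{lem}\label{lem:diagonal}
Let $C$ be an $\infty$-category and $m\ge 1$.
The morphism of simplicial spaces $\Map([p]^m,C)\to\Map([p],C)$ given by restriction to the diagonal is a Rezk equivalence.
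\end{lem}
\begin{proof}
A section is induced by $\max\colon[p]^m\to[p]$.
Given $\kappa\colon[p]\to[1]$, let $\theta_\kappa(x)$ be $x$ if $\kappa(\max x)=0$, and $(\max x,\ldots,\max x)$ otherwise.
This is a monotone endomorphism of $[p]^m$, natural as in Remark~\ref{rmk:families}, and $\max\circ\,\theta_\kappa=\max$.
So Lemma~\ref{lem:retract} applies.
\end{proof}

\begin{dfn}[$(\infty,n)$-category]\label{dfn:catn}
Let $n\ge 1$.
An \emph{$(\infty,n)$-category}, or complete $n$-fold Segal space, is a presheaf $X\in\Psh(\Delta^n)$ such that
\begin{enumerate}
\item $X$ is complete Segal in each direction, and
\item $X([p_1],\ldots,[p_{r-1}],[0],-,\ldots,-)$ is constant for all $r<n$ and $p_1,\ldots,p_{r-1}$.
\end{enumerate}
This is Barwick's definition \cite{Bar05}, with completeness in the equivalent form discussed in \cite[Section~2]{JFS17}.
These presheaves are the local objects for a set of morphisms, so they form a presentable reflective subcategory $\Cat_n$ of $\Psh(\Delta^n)$, with reflection $\ell_n$.
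For $0\le k\le n$, we identify $\Cat_k$ with the reflective subcategory of $\Cat_n$ on the objects that are constant in the last $n-k$ directions.
\end{dfn}

\begin{rmk}\label{rmk:catn}
Let $n\ge 2$ and $X\in\Cat_n$.
Then $X_p:=X([p],-)$ is an $(\infty,n-1)$-category for each $p$, and $X_0$ is constant.
By Lemma~\ref{lem:levelwise}, $\ell_n$ inverts a morphism $f$ in each of the following cases:
\begin{enumerate}
\item in some direction, $f$ is a Rezk equivalence for all values of the other variables;
\item $\ell_{n-1}$ inverts $f([p],-)$ for all $p$.
\end{enumerate}
\end{rmk}

\section{Subdivisions and nerves}\label{sec:nerve}

\subsection{The nerve of an \texorpdfstring{$(\infty,n)$}{(infinity,n)}-category}

\begin{dfn}[Alternating sum]
Let $m\ge 1$.
An index $t\in\{1,\ldots,m\}$ is \emph{positive} if $m-t$ is even, and \emph{negative} otherwise.
The \emph{alternating sum} of $I_1,\ldots,I_m\in\Delta$ is
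\[
\langle I_1,\ldots,I_m\rangle:=I_1^\pm\star\cdots\star I_m^\pm,
\]
where $I_t^\pm$ is $I_t$ if $t$ is positive and $I_t^\op$ if $t$ is negative.
We let $e_m[p]$ be the alternating sum of $m$ copies of $[p]$.
\end{dfn}

\begin{dfn}[Subdivision, realisation and nerve]
We define $\eps_n\colon\Delta^n\to\Delta$ by letting $\eps_1$ be the identity and, for $n\ge 2$ and $q\in\Delta^{n-1}$,
\[
\eps_n([p],q):=e_{2^{n-1}}[p]\star\eps_{n-1}(q).
\]
Thus $\eps_n$ is an ordinal sum with $2^n-1$ summands.
The \emph{realisation} and the \emph{nerve} are the adjoint functors
\[
L_n:=\ell_n\eps_n^*\colon\Psh(\Delta)\to\Cat_n,
\qquad
N_n:=(\eps_n)_*\colon\Cat_n\to\Psh(\Delta).
\]
\end{dfn}

\begin{lem}\label{lem:contractible}
The space $|\eps_n^*\Delta[\Lambda]|$ is contractible for all $\Lambda$.
Hence $|\eps_n^*K|\simeq|K|$ naturally in $K$, and $N_n$ sends constant presheaves to constant presheaves.
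\end{lem}
\begin{proof}
Let $M=2^n-1$, and let $G$ be the $M$-fold simplicial set of monotone maps $J_1^\pm\star\cdots\star J_M^\pm\to\Lambda$, with the same orientations as in $\eps_n$ but with independent variables $J_i$.
Then $G$ and $\eps_n^*\Delta[\Lambda]$ have the same diagonal, hence the same colimit.
If a monotone map is fixed on $J_2^\pm\star\cdots\star J_M^\pm$, its extensions to $J_1^\pm$ form the nerve of a non-empty initial segment of $\Lambda$, or of its opposite.
This is contractible, so taking the colimit in the first direction deletes the first summand.
After $M$ such steps we are left with a point.
The other statements follow, since both functors of $K$ preserve colimits.
\end{proof}

\begin{lem}\label{lem:J}
Let $J$ be the nerve of the contractible groupoid on $\{0,1\}$.
Then $L_n$ inverts the projection $K\times J\to K$ for every $K$.
\end{lem}
\begin{proof}
A simplex of $J$ is an arbitrary function to $\{0,1\}$, so $\eps_n^*J$ is an external product of $n$ nerves of contractible groupoids.
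Each of these is Rezk equivalent to the point.
Since $\eps_n^*$ preserves products, $\eps_n^*(K\times J)\to\eps_n^*K$ is a composite of $n$ morphisms as in Remark~\ref{rmk:catn}(1).
\end{proof}

\subsection{Labelled posets}

\begin{dfn}[Alternating poset]
For $\Lambda\in\Delta$, we let $Z_m(\Lambda)$ be the set of tuples $z=(z_1\le\cdots\le z_m)$ in $\Lambda$.
We order it by letting $z\le z'$ when $z_t\le z'_t$ for all positive $t$ and $z_t\ge z'_t$ for all negative $t$.
For example, $Z_2(\Lambda)$ is the poset of intervals in $\Lambda$, ordered by inclusion.
\end{dfn}

\begin{lem}\label{lem:chains}
Monotone maps $e_m[p]\to\Lambda$ correspond naturally to chains $z^0\le\cdots\le z^p$ in $Z_m(\Lambda)$.
The last element of $e_m[p]$ is sent to $z^p_m$.
\end{lem}
\begin{proof}
A function $e_m[p]\to\Lambda$ is a family $(z^i_t)$.
It is monotone when $z^i_t$ is increasing in $i$ for positive $t$ and decreasing for negative $t$, and $\max_iz^i_t\le\min_iz^i_{t+1}$ for $t<m$.
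Since $t$ and $t+1$ have opposite signs, this maximum and this minimum are attained at the same end of $[p]$.
So the last condition says that $z^i_t\le z^i_{t+1}$ for all $i$.
\end{proof}

\begin{dfn}[Labelled poset]
A \emph{labelled poset} consists of a poset $P$, a linear order $\Lambda\in\Delta$, and a non-empty final segment $\lambda(z)\subseteq\Lambda$ for each $z\in P$, such that $z\le z'$ implies $\lambda(z')\subseteq\lambda(z)$.
A \emph{morphism} is a pair of monotone maps $\varphi\colon P\to P'$ and $\psi\colon\Lambda\to\Lambda'$ such that $\psi(\lambda(z))\subseteq\lambda'(\varphi z)$ for all $z$.
When $\psi$ is not mentioned, it is the identity.

The \emph{shape} of $P$ is the bisimplicial set $F(P)$ whose $(p,q)$-simplices are the pairs of a chain $z^0\le\cdots\le z^p$ in $P$ and a monotone map $[q]\to\lambda(z^p)$.
It is functorial in $P$.
We label $Z_m(\Lambda)$, naturally in $\Lambda$, by $\lambda(z):=\{w\in\Lambda\mid w\ge z_m\}$.
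\end{dfn}

\begin{dfn}[Diagrams]\label{dfn:diagrams}
Let $n\ge 2$ and $X\in\Cat_n$.
We define $\overline X\in\Psh(\Delta\times\Delta)$ by
\[
\overline X([p],\Lambda):=(N_{n-1}X_p)(\Lambda).
\]
Each $\overline X(-,\Lambda)$ is a limit of the complete Segal spaces $X(-,q)$, so it is an $\infty$-category.
By Lemma~\ref{lem:contractible}, $\overline X([0],-)$ is constant.
The space of \emph{diagrams in $X$} indexed by a labelled poset $P$ is
\[
\Gamma(P):=\Map(F(P),\overline X).
\]
\end{dfn}

\begin{prop}\label{prop:nerve}
Let $n\ge 2$ and $m=2^{n-1}$.
Then $(N_nX)(\Lambda)\simeq\Gamma(Z_m(\Lambda))$, naturally in $X$ and $\Lambda$.
\end{prop}
\begin{proof}
By Lemma~\ref{lem:chains}, $\eps_n^*\Delta[\Lambda]=(\id\times\eps_{n-1})^*F(Z_m(\Lambda))$, and by definition $\overline X=(\id\times\eps_{n-1})_*X$.
\end{proof}

\begin{comm}
Suppose that $n=2$ and that $X$ is a strict $2$-category whose only invertible cells are identities.
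A $k$-simplex of $N_2X$ consists of an object $x_{ij}$ for each interval $[i,j]\subseteq[k]$, and a functor
\[
\{j'<\cdots<k\}\to X(x_{ij},x_{i'j'})
\]
for each inclusion $[i,j]\subseteq[i',j']$.
These functors must respect identities and composites of inclusions, pointwise where they are defined.
Thus an edge is a cospan, and $2$-cells first appear in $2$-simplices.
\end{comm}

\begin{lem}\label{lem:edge}
For $n\ge 1$ and $m=2^{n-1}$, the realisation $L_n\Delta[1]$ is the poset $Z_m([1])$, which is a zigzag with $m+1$ objects.
\end{lem}
\begin{proof}
This is clear for $n=1$, so let $n\ge 2$.
All elements of $Z_m([1])$ have the label $\{1\}$, except for $(0,\ldots,0)$, which is minimal.
So $F(Z_m([1]))$ is the union of $Z_m([1])\boxtimes\Delta[0]$ and $\Delta[0]\boxtimes\Delta[1]$ along a vertex.
As $\overline X([0],-)$ is constant, a diagram is just a functor from $Z_m([1])$ to $\overline X(-,[0])=X(-,[0],\ldots,[0])$.
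\end{proof}

\section{Full faithfulness of the nerve}\label{sec:faithful}

Until the proof of Theorem~\ref{thm:faithful}, we fix $n\ge 2$, let $m=2^{n-1}$, and fix $X\in\Cat_n$.

\subsection{Blocks and strata}

It will be convenient to let the first $m$ summands of $\eps_n$ vary independently.

\begin{dfn}[Blocks]
Let $A:=\Delta^m\times\Delta^{n-1}$.
For $a=(I_1,\ldots,I_m,q)\in A$, with $q=([q_2],\ldots,[q_n])$, we let
\[
\Lambda(a):=\langle I_1,\ldots,I_m\rangle\star\eps_{n-1}(q).
\]
This is an ordinal sum of $2m-1$ \emph{blocks}, which we number from left to right.
The first $m$ are the \emph{outer} blocks.
The remaining $m-1$ are the \emph{inner} blocks; each of them is some $[q_r]$ or its opposite.
Let $\delta\colon\Delta^n\to A$ be the functor that repeats the first variable $m$ times, so that $\eps_n=\Lambda\circ\delta$.
\end{dfn}

\begin{dfn}[$\delta$-equivalence]
A morphism in $\Psh(A)$ is a \emph{$\delta$-equivalence} if it is inverted by $\ell_n\delta^*$.
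The right adjoint of $\ell_n\delta^*$ sends $X'\in\Cat_n$ to the presheaf
\[
(\delta_*X')(I_1,\ldots,I_m,q)=\Map(I_1\times\cdots\times I_m,\,X'(-,q)).
\]
This is complete Segal in each direction: in the direction of $I_t$ it is a functor $\infty$-category, and in the direction of $[q_r]$ it is a limit of complete Segal spaces.
\end{dfn}

\begin{lem}\label{lem:partial}
Let $f$ be a morphism in $\Psh(A)$ and $1\le b\le m$.
Suppose that, for all values of $I_{b+1},\ldots,I_m,q$, the morphism of simplicial spaces obtained from $f$ by setting $I_1=\cdots=I_b$ is a Rezk equivalence.
Then $f$ is a $\delta$-equivalence.
\end{lem}
\begin{proof}
For fixed $I_{b+1},\ldots,I_m,q$, the presheaf $\delta_*X'$ is the right Kan extension of the $\infty$-category $\Fun(I_{b+1}\times\cdots\times I_m,X'(-,q))$ along the diagonal $\Delta\to\Delta^b$.
Now apply Lemma~\ref{lem:levelwise}.
\end{proof}

\begin{dfn}[Types and strata]
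The \emph{type} of $z\in Z_m(\Lambda(a))$ is the tuple $\beta=(\beta_1\le\cdots\le\beta_m)$ of the numbers of the blocks that contain its entries.
Taking types is a monotone map to $Z_m(\{1,\ldots,2m-1\})$.
Its fibre over $\beta$ is the \emph{stratum} $S_\beta(a)$, which is therefore convex.
The type $(1,\ldots,m)$ is \emph{central}; its stratum is $I_1\times\cdots\times I_m$.

Let $\Theta$ be a set of types and $1\le c\le m+1$.
We let $P_{\Theta,c}(a)$ be the union of the strata whose type is in $\Theta$, labelled by
\[
\lambda_c(z):=\{w\in\Lambda(a)\mid w\ge z_m\text{ and the block of $w$ has number at least $c$}\}.
\]
This is functorial in $a$, so $E_{\Theta,c}(a):=\Gamma(P_{\Theta,c}(a))$ defines a presheaf on $A$.
Shrinking $\Theta$ or increasing $c$ gives a \emph{restriction} morphism between these presheaves.
\end{dfn}

\begin{lem}\label{lem:pigeonhole}
If $\beta$ is not central, then either $\beta_t=\beta_{t+1}$ for some $t$, or $\beta_1\le m<\beta_m$.
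\end{lem}
\begin{proof}
Suppose that $\beta$ is strictly increasing.
There are only $m-1$ inner blocks, so $\beta_1\le m$.
If also $\beta_m\le m$, then $\beta$ is central.
\end{proof}

\subsection{Invertible homotopies}

Each case of Lemma~\ref{lem:pigeonhole} provides an interval whose endpoints cannot be told apart by an $(\infty,n)$-category.

\begin{lem}\label{lem:twisted}
Let $K$ be the simplicial set whose $p$-simplices are the monotone maps $Z_2([p])\to[1]$.
The two vertices of $K$ are isomorphic in $\ell_1K$.
\end{lem}
\begin{proof}
Write an edge as the triple of its values on the intervals $[0,0]$, $[0,1]$, $[1,1]$.
Let $e=(0,1,1)$, $e'=(1,1,0)$ and $g=(0,1,0)$.
The $2$-simplex that vanishes only on $[1,1]$ exhibits $ee'\simeq\id$.
The one that vanishes only on $[0,0]$ and $[2,2]$ exhibits $e'e\simeq g$.
The one that vanishes everywhere except on $[0,2]$ exhibits $\id\circ\id\simeq g$.
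\end{proof}

\noindent The next lemma is a form of the uniqueness of companions in a double category \cite{GP04}.

\begin{lem}\label{lem:companion}
Let $Q$ be the bisimplicial set whose $(p,q)$-simplices are the monotone maps $[p]\times[q]\to[1]$, and let $h$ be its non-degenerate $(1,0)$-simplex.
For every $W\in\Cat_2$ and $f\colon Q\to W$, the edge $f(h)$ is invertible in $W(-,[0])$.
\end{lem}
\begin{proof}
Regard $Q$ and $W$ as simplicial objects in $\infty$-categories.
Then $Q_p$ is the poset of monotone maps $[p]\to[1]$, which we write as words, so that $h=01$.
Since $Q_0=[1]$ is weakly contractible and $W_0$ is an $\infty$-groupoid, $f_0$ is equivalent to a constant functor at some $x$.
Hence $f$ factors through the simplicial object $M$, where $M_p$ is the fibre of $W_p\to W_0^{p+1}$ over $(x,\ldots,x)$.
This is the bar construction of the monoidal $\infty$-category $M_1$ of endomorphisms of $x$.

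Let $u\colon 1\to f(h)$ and $v\colon f(h)\to 1$ be the images in $M_1$ of $00\le 01$ and $01\le 11$.
The composite $vu$ is the image of $00\le 11$, which comes from $Q_0$, so it is invertible.
The morphism $001\le 011$ of $Q_2$ has outer faces $00\le 01$ and $01\le 11$, and its inner face is the identity of $01$.
So the tensor product of $u$ and $v$ is invertible.
By the interchange law, this tensor product is $uv$, up to unit isomorphisms.
It follows that $u$ is invertible.
Since $W_1$ is complete, $f(h)$ lies in the same component of $W([1],[0])$ as a degenerate edge.
\end{proof}

\begin{prop}\label{prop:interval}
Let $\beta$ be a non-central type.
Let $K_\beta$ be the presheaf on $A$ that sends $a$ to the set of monotone maps $S_\beta(a)\to[1]$, with its two constant points $0$ and $1$.
For every $H\colon T\times K_\beta\to T'$ in $\Psh(A)$, the restrictions $H_0,H_1\colon T\to T'$ become homotopic after applying $\ell_n\delta^*$.
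\end{prop}
\begin{proof}
Let $X'=\ell_n\delta^*T'$ and $Y=\delta_*X'$.
Composing $H$ with the unit $T'\to Y$ and transposing gives $g\colon K_\beta\to Y^T$.
We need a path from $g(0)$ to $g(1)$ in $\Map(T,Y)$, which is the value of $Y^T$ at the terminal object of $A$.
By Lemma~\ref{lem:hom}, $Y^T$ is complete Segal in each direction.
So it suffices to find an invertible edge between $g(0)$ and $g(1)$ in the restriction of $Y^T$ to some direction.
We use Lemma~\ref{lem:pigeonhole}.

Suppose that $\beta_t=\beta_{t+1}=b$.
Then $z\mapsto[z_t,z_{t+1}]$ is a natural monotone map from $S_\beta$ to the poset of intervals of block $b$, ordered either by inclusion or by reverse inclusion.
A linear order and its opposite have the same intervals, and reversing the order on intervals amounts to exchanging $0$ and $1$.
In all cases, the restriction of $K_\beta$ to the direction of block $b$ receives a map from the simplicial set $K$ of Lemma~\ref{lem:twisted}, sending its two vertices to $0$ and $1$.
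That lemma provides the invertible edge.

Otherwise, $\beta_1=b$ is an outer block, and $\beta_m$ is an inner block, equal to $[q_r]$ or to its opposite.
Then $z\mapsto(z_1,z_m)$ is a natural monotone map from $S_\beta$ to the product of $I_b$ and $[q_r]$, each with its own or the opposite order.
So the restriction of $K_\beta$ to these two directions receives a map from the bisimplicial set $Q$ of Lemma~\ref{lem:companion}, possibly with reversed directions.
Reversing a direction preserves $\Cat_2$, so this does not affect the lemma.
The image of $h$ is an edge of $Y^T$ between $g(0)$ and $g(1)$, in the direction of $I_b$, and we claim that it is invertible.

Since $T$ is a colimit of representables, we may assume that $T$ is represented by some $(J_1,\ldots,J_m,q')$.
The restriction of $Y^T$ to the direction of $I_b$ is then $\Fun(J_1\times\cdots\times J_m,X'(-,q'))$, where invertibility is detected on objects.
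So we may also assume that every $J_t$ is $[0]$.
Now let $W$ be the restriction of $Y^T$ to the directions of $I_b$ and $[q_r]$.
It is complete Segal in both directions.
Moreover, $W([0],[p])$ is the space of morphisms from a product of two representables on $\Delta^{n-1}$ to the constant presheaf $X'_0$.
Such a product has contractible colimit, so $W([0],-)$ is constant.
Hence $W\in\Cat_2$, and Lemma~\ref{lem:companion} proves the claim.
\end{proof}

\subsection{Removing strata and labels}

\begin{prop}\label{prop:strata}
Let $\Theta'\subseteq\Theta$ be sets of types that contain the central type.
Suppose that for each $a\in A$ there is a retraction of labelled posets
\[
r\colon P_{\Theta,c}(a)\to P_{\Theta',c}(a),
\]
not necessarily natural in $a$.
Suppose also that either $rz\le z$ for all $a$ and $z$, or $rz\ge z$ for all $a$ and $z$.
Then the restriction $E_{\Theta,c}\to E_{\Theta',c}$ is a $\delta$-equivalence.
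\end{prop}
\begin{proof}
We treat the case $rz\le z$; the other is dual.
Let $\beta$ be minimal in $\Theta\setminus\Theta'$.
The map that agrees with $r$ on $S_\beta$ and is the identity elsewhere is monotone.
Indeed, if $y\le z$ with $z\in S_\beta$ and $y\notin S_\beta$, then the type of $y$ is in $\Theta'$, so $y=ry\le rz$; the other cases are immediate.
Moreover, $r$ restricts to the complement of $S_\beta$.
By induction, we may therefore assume that $\Theta\setminus\Theta'=\{\beta\}$.
Write $P$, $P'$ and $S$ for $P_{\Theta,c}(a)$, $P_{\Theta',c}(a)$ and $S_\beta(a)$.

For $s\ge -1$, let $P_s:=P'\sqcup(S\times[s])$, where $[-1]$ is empty, and let $\pi\colon P_s\to P$ be the projection.
We let $x\le y$ in $P_s$ when $\pi x\le\pi y$ and, if both lie in $S\times[s]$, their second coordinates are also in order.
This relation is transitive because $S$ is convex.
We pull back the labels along $\pi$.
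The labelled poset $P_s$ is functorial in $a$ and in $[s]$.
So $E_s(a):=\Gamma(P_s)$ defines an augmented simplicial object in $\Psh(A)$, whose augmentation $E_0\to E_{-1}$ is the restriction in the statement.

First, $E_{-1}$ is the colimit of $E_\bullet$.
This may be checked for each $a$ separately.
Given a monotone map $f\colon\{\bot\}\star[s]\to\{\bot\}\star[s']$ that preserves $\bot$, define $P_s\to P_{s'}$ to be the identity on $P'$ and
\[
(z,i)\mapsto
\begin{cases}
rz&\text{if $f(i)=\bot$,}\\
(z,f(i))&\text{otherwise.}
\end{cases}
\]
This is a morphism of labelled posets, because $r$ is a morphism, fixes $P'$, and satisfies $rz\le z$.
It is functorial in $f$.
Thus the augmented simplicial space $E_\bullet(a)$ is split, and so it is a colimit diagram \cite[Lemma~6.1.3.16]{Lur09}.

Second, $\pi^*\colon E_0\to E_s$ is a $\delta$-equivalence for all $s\ge 0$.
The inclusion $\iota\colon P_0\to P_s$ at the vertex $0$ satisfies $\pi\iota=\id$.
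For a monotone map $\kappa\colon S\to[1]$, let $\theta_\kappa$ be the endomorphism of $P_s$ that fixes $P'$ and sends $(z,i)$ to $(z,\kappa(z)\cdot i)$.
By Remark~\ref{rmk:families}, these define a morphism $E_s\times K_\beta\to E_s$, which restricts to the identity at $1$ and to $\pi^*\iota^*$ at $0$.
As $\beta$ is not central, Proposition~\ref{prop:interval} shows that $\iota^*$ and $\pi^*$ become mutually inverse after applying $\ell_n\delta^*$.

The simplicial object $\ell_n\delta^*E_\bullet$ is therefore essentially constant.
Since $\ell_n\delta^*$ preserves colimits, it inverts $E_0\to E_{-1}$.
\end{proof}

\noindent For $1\le b\le m$, let $\Theta_b$ be the set of types such that $\min(t,b)\le\beta_t\le t$ for all $t$.
The only element of $\Theta_m$ is the central type.

\begin{prop}\label{prop:labels}
For $1\le b\le m$, the restriction $E_{\Theta_b,b}\to E_{\Theta_b,b+1}$ is a $\delta$-equivalence.
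\end{prop}
\begin{proof}
Fix $I_{b+1},\ldots,I_m,q$ and set $I_1=\cdots=I_b=[p]$.
By Lemma~\ref{lem:partial}, it suffices to show that the resulting morphism of simplicial spaces $f\colon T\to T'$ is a Rezk equivalence.
Write $P$ and $P'$ for $P_{\Theta_b,b}$ and $P_{\Theta_b,b+1}$, which differ only in their labels.

Let $u$ be the first element of block $b+1$; it does not depend on $p$.
For a possibly empty final segment $U$ of block $b$, let $\psi_U$ be the monotone endomorphism of $\Lambda(a)$ that sends $U$ to $u$ and fixes everything else.
Since $\psi_U\ge\id$, the pair $(\id,\psi_U)$ is an endomorphism of $P$.
As $p$ varies, the segments $U$ form a simplicial set isomorphic to $\Delta[1]$, and Remark~\ref{rmk:families} gives a homotopy $H\colon T\times\Delta[1]\to T$.
Let $\psi$ be the map obtained when $U$ is the whole block.
Then $(\id,\psi)$ is a morphism $P\to P'$, and it induces a retraction $F(P)\to F(P')$, hence a section $s$ of $f$.
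The homotopy $H$ connects $\id_T$ and $sf$, and it is constant along $s$ because $\psi\psi_U=\psi$.

By Lemma~\ref{lem:retract}, it remains to show that $f$ is an equivalence on vertices.
Let $p=0$, so that the first $b$ blocks are singletons.
Every $z\in P$ has $z_m$ in a block numbered at least $b$.
Exactly one element $z^*$ has $z_m$ in block $b$, namely the one of type $(\min(t,b))_t$.
A bisimplex of $F(P)$ that is not in $F(P')$ uses a label in block $b$, so its chain ends at $z^*$.
The last coordinate increases along a chain, so the chain is constant.
Hence $F(P')\subseteq F(P)$ is a pushout of the monomorphism
\[
\Delta[0]\boxtimes\Delta[\lambda_{b+1}(z^*)]\to\Delta[0]\boxtimes\Delta[\lambda_b(z^*)].
\]
Since $\overline X([0],-)$ is constant, $\Gamma(P)\to\Gamma(P')$ is an equivalence.
\end{proof}

\begin{prop}\label{prop:reduction}
Let $\Theta_{\mathrm{all}}$ be the set of all types.
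The restriction $E_{\Theta_{\mathrm{all}},1}\to E_{\Theta_m,m+1}$ is a $\delta$-equivalence.
\end{prop}
\begin{proof}
We pass through sets of types of the form $\{\beta\mid l_t\le\beta_t\le h_t\text{ for all }t\}$, where $l_t\le t\le h_t$.
Initially $l_t=1$ and $h_t=2m-1$ for all $t$, and $c=1$.

We first lower $h_1$ to $1$, then $h_2$ to $2$, and so on, one unit at a time.
Suppose that $h_t>t$ and that $h_i=i$ for $i<t$.
If $z_t$ lies in block $h_t$, let $rz$ be obtained from $z$ by replacing $z_t$ with the last element of block $h_t-1$; otherwise let $rz=z$.
The tuple $rz$ is weakly increasing, because the earlier entries lie in blocks numbered at most $t-1$.
The map $r$ is monotone, because it applies a monotone endomorphism of $\Lambda(a)$ to one coordinate.
It satisfies $rz\le z$ if $t$ is positive and $rz\ge z$ if $t$ is negative.
Finally $\lambda_c(z)\subseteq\lambda_c(rz)$, because $z_m$ does not increase.
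So each step is a $\delta$-equivalence by Proposition~\ref{prop:strata}, and we arrive at $E_{\Theta_1,1}$.

Next, let $1\le b<m$.
We go from $E_{\Theta_b,b}$ to $E_{\Theta_b,b+1}$ by Proposition~\ref{prop:labels}.
Then, for $t=m,m-1,\ldots,b+1$ in turn, we raise $l_t$ from $b$ to $b+1$.
This time, $r$ replaces $z_t$ with the first element of block $b+1$ whenever $z_t$ lies in block $b$.
The tuple $rz$ is weakly increasing, because the later entries already lie in blocks numbered at least $b+1$.
As before, $r$ is monotone and comparable to the identity.
It does not change the labels, even when $t=m$, because $c=b+1$.
By Proposition~\ref{prop:strata}, we arrive at $E_{\Theta_{b+1},b+1}$.

Repeating this brings us to $E_{\Theta_m,m}$, and we finish with Proposition~\ref{prop:labels} for $b=m$.
\end{proof}

\begin{thm}\label{thm:faithful}
For every $n\ge 1$, the nerve $N_n\colon\Cat_n\to\Psh(\Delta)$ is fully faithful.
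\end{thm}
\begin{proof}
We show by induction on $n$ that $\ell_n$ inverts the counit $\eps_n^*N_nX\to X$ for every $X\in\Cat_n$.
For $n=1$ the counit is the identity, so let $n\ge 2$.

By Proposition~\ref{prop:nerve}, $\eps_n^*N_nX=\delta^*E_{\Theta_{\mathrm{all}},1}$.
The labelled poset $P_{\Theta_m,m+1}(a)$ is $I_1\times\cdots\times I_m$, with the constant label $\eps_{n-1}(q)$.
Hence
\[
(\delta^*E_{\Theta_m,m+1})([p],q)=\Map\bigl([p]^m,\overline X(-,\eps_{n-1}(q))\bigr).
\]
At $([p],q)$, the counit is evaluation at the identity of $\eps_n([p],q)$.
Under Lemma~\ref{lem:chains}, this identity is the diagonal chain in the central stratum $[p]^m$, together with the inclusion of the inner blocks.
So the counit factors as
\[
\delta^*E_{\Theta_{\mathrm{all}},1}
\longrightarrow\delta^*E_{\Theta_m,m+1}
\longrightarrow(\id\times\eps_{n-1})^*\overline X
\longrightarrow X.
\]
The first morphism is inverted by $\ell_n$, by Proposition~\ref{prop:reduction}.
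The second is restriction to the diagonal of $[p]^m$, so for each $q$ it is a Rezk equivalence, by Lemma~\ref{lem:diagonal}.
The third is, for each $p$, the counit $\eps_{n-1}^*N_{n-1}X_p\to X_p$, which $\ell_{n-1}$ inverts by the inductive hypothesis.
By Remark~\ref{rmk:catn}, $\ell_n$ inverts these two as well.
\end{proof}

\begin{rmk}
Equivalently, the cosimplicial object $L_n\Delta[-]$ is dense in $\Cat_n$.
Thus, for any cocomplete $\infty$-category $C$, the colimit-preserving functors $\Cat_n\to C$ form a full subcategory of the cosimplicial objects in $C$.
\end{rmk}

\section{Model structures}\label{sec:model}

\subsection{From simplicial spaces to simplicial sets}

By a \emph{trivial fibration} of presheaves of sets we mean a morphism with the right lifting property against all monomorphisms.

\begin{lem}\label{lem:induced}
Let $G$ be a colimit-preserving functor from a category of presheaves of sets to a combinatorial model category.
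Suppose that $G$ sends monomorphisms to cofibrations and trivial fibrations to weak equivalences.
Then the domain of $G$ has a left proper combinatorial model structure, whose cofibrations are the monomorphisms and whose weak equivalences are the morphisms that $G$ sends to weak equivalences.
\end{lem}
\begin{proof}
This is an application of Smith's theorem \cite[Theorem~1.7]{Bek00}.
The monomorphisms are generated by a set.
The proposed weak equivalences are the preimage of an accessible class under an accessible functor, so they satisfy the solution set condition.
They are closed under retracts and 2-out-of-3, and include the trivial fibrations.
The monomorphisms among them are those that $G$ sends to acyclic cofibrations, so they are closed under pushouts and transfinite composition.
Left properness holds because all objects are cofibrant.
\end{proof}

\noindent The following is an instance of the argument of \cite{JT07}.

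\begin{prop}\label{prop:sets}
Let $C$ be a presentable $\infty$-category, and let $L\colon\Psh(\Delta)\to C$ have a fully faithful right adjoint.
Suppose that $L$ inverts $K\times J\to K$ for every simplicial set $K$.
Then $\sSet$ has a left proper combinatorial model structure whose cofibrations are the monomorphisms and whose weak equivalences are the maps inverted by $L$.
Moreover, $L$ induces an equivalence from its underlying $\infty$-category to $C$.
\end{prop}
\begin{proof}
The Reedy model structure on bisimplicial sets presents $\Psh(\Delta)$.
It has a left Bousfield localisation $\mathscr M$ whose weak equivalences are the morphisms inverted by $L$, and $\mathscr M$ presents $C$.
For a bisimplicial set $B$, let $B^{(j)}$ be the simplicial set whose $k$-simplices are the $j$-simplices of the space $B_k$.
The inclusion $d\colon\sSet\to\mathscr M$ of the discrete objects is left adjoint to $B\mapsto B^{(0)}$.

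A trivial fibration $f$ of simplicial sets has a section $s$, and $sf$ is homotopic to the identity by a homotopy indexed by $J$.
So $L$ inverts $f$, and Lemma~\ref{lem:induced} applied to $d$ gives the model structure.

The left Quillen functor $d$ reflects weak equivalences.
By \cite[Corollary~1.3.16]{Hov99}, it is a Quillen equivalence provided that $dB^{(0)}\to B$ is a weak equivalence for every fibrant $B$.
The matching maps of $B$ are Kan fibrations, so they lift against any vertex $\Delta[0]\to\Delta[j]$.
This says that the induced map $B^{(j)}\to B^{(0)}$ is a trivial fibration.
Hence the simplicial object $j\mapsto LB^{(j)}$ is essentially constant.
Its colimit is $LB$, because $B$ is the colimit of $j\mapsto B^{(j)}$ in $\Psh(\Delta)$.
So $LB^{(0)}\to LB$ is an equivalence.
\end{proof}

\noindent The \emph{model structure for complete $n$-fold Segal spaces} is the left Bousfield localisation of the injective model structure on simplicial presheaves on $\Delta^n$ whose weak equivalences are the morphisms inverted by $\ell_n$.

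\begin{thm}\label{thm:model}
For every $n\ge 1$, there is a left proper combinatorial model structure on $\sSet$ such that
\begin{enumerate}
\item the cofibrations are the monomorphisms;
\item the weak equivalences are the maps inverted by $L_n$;
\item the fibrant objects are the retracts of the simplicial sets $B^{(0)}$, where $B$ is a Reedy fibrant model of the nerve of an $(\infty,n)$-category;
\item $\eps_n^*$ is a left Quillen equivalence to the model structure for complete $n$-fold Segal spaces.
\end{enumerate}
For $n=1$, it is the Joyal model structure.
\end{thm}
\begin{proof}
By Theorem~\ref{thm:faithful} and Lemma~\ref{lem:J}, Proposition~\ref{prop:sets} applies to $L_n$.
This gives the model structure, with properties (1) and (2).
The functor $\eps_n^*$ is a left adjoint that preserves monomorphisms and weak equivalences.
On underlying $\infty$-categories it is the equivalence induced by $L_n$, which proves (4).

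The bisimplicial sets $B$ in (3) are the fibrant objects of $\mathscr M$, so each $B^{(0)}$ is fibrant.
Conversely, let $K$ be fibrant and let $dK\to B$ be an acyclic cofibration with $B$ fibrant.
Then $K\to B^{(0)}$ is an acyclic cofibration, so it has a retraction.
For $n=1$, the maps of simplicial sets that are Rezk equivalences are the weak equivalences of the Joyal model structure, by \cite{JT07}.
\end{proof}

\noindent We call this the \emph{$(\infty,n)$-model structure}.
Recall that a strict $n$-category is \emph{gaunt} if its only invertible cells are identities.
Gaunt $n$-categories are the objects of $\Cat_n$ with discrete values \cite{BSP21}.

\begin{cor}
The nerve $N_n$ restricts to a fully faithful functor from gaunt $n$-categories to simplicial sets, whose values are fibrant in the $(\infty,n)$-model structure.
\end{cor}
\begin{proof}
Right Kan extension preserves presheaves with discrete values, and a discrete simplicial space is Reedy fibrant.
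Now apply Theorems~\ref{thm:faithful} and~\ref{thm:model}.
\end{proof}

\subsection{Localisations and comparisons}

\begin{cor}\label{cor:localisations}
For $0\le k\le n$, the $(\infty,n)$-model structure has a left Bousfield localisation that presents $\Cat_k$.
For $k=0$, it is the Kan--Quillen model structure.
For $k=1$, different values of $n$ give different model structures, all of which present $(\infty,1)$-categories.
\end{cor}
\begin{proof}
Apply Proposition~\ref{prop:sets} to the composite of $L_n$ with the reflection onto $\Cat_k$.
For $k=0$, this composite is $K\mapsto|K|$, by Lemma~\ref{lem:contractible}.
For $k=1$, Lemma~\ref{lem:edge} shows that there are exactly $2^{n-1}+1$ morphisms $\Delta[0]\to\Delta[1]$ in the homotopy category.
\end{proof}

\noindent The result also passes to diagrammatic sets.
As recalled in \cite[Section~6.1]{CH24}, their shape category contains $\Delta$ as a full subcategory.
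This gives an adjunction $i_\Delta\dashv(-)_\Delta$ with simplicial sets, in which $i_\Delta$ is fully faithful and preserves monomorphisms.

\begin{cor}\label{cor:diagrammatic}
For every $n\ge 1$, diagrammatic sets carry a model structure whose cofibrations are the monomorphisms, and for which $i_\Delta\dashv(-)_\Delta$ is a Quillen equivalence with the $(\infty,n)$-model structure on simplicial sets.
\end{cor}
\begin{proof}
The restriction functor $(-)_\Delta$ preserves colimits and monomorphisms.
It preserves trivial fibrations because $i_\Delta$ preserves monomorphisms.
So Lemma~\ref{lem:induced} gives a model structure whose weak equivalences are created by $(-)_\Delta$.
The unit of the adjunction is invertible.
Hence $i_\Delta$ preserves weak equivalences and the counit is a weak equivalence.
\end{proof}

\begin{comm}
This is not the model structure constructed in \cite{CH24}, and the corollary has no bearing on the comparison conjectured there.
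\end{comm}

\subsection{Edges are not morphisms}

\begin{prop}\label{prop:edges}
Let $n\ge 2$, and let $L\colon\Psh(\Delta)\to\Cat_n$ be any functor with a fully faithful right adjoint $N$.
Then $L\Delta[0]$ is terminal, and $L\Delta[1]$ contains no $1$-morphism, in either direction, between the images of the two vertices.
\end{prop}
\begin{proof}
The nerve of the terminal object is $\Delta[0]$, and $LN\simeq\id$, so $L\Delta[0]$ is terminal.
In particular, the vertices of $NX$ are the objects of $X$.
Suppose that there is a $1$-morphism as in the statement.
After composing with the reversal of $\Delta$, we may assume that it goes from the first vertex to the second.

The poset $[1]$ is a $0$-truncated object of $\Cat_n$, so $D:=N[1]$ is a simplicial set, with two vertices $0$ and $1$.
An edge of $D$ is a functor $L\Delta[1]\to[1]$, so there is no edge from $1$ to $0$.
Recording the vertices of each simplex therefore gives a map $D\to\Delta[1]$.
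There is an edge from $0$ to $1$.
Otherwise $D$ would have two components, and hence an endomorphism exchanging its vertices, whereas every endomorphism of $D$ comes from one of $[1]$.
So $D\to\Delta[1]$ has a section.
The composite $D\to\Delta[1]\to D$ fixes the vertices, so it is the identity by full faithfulness.
Thus $D\cong\Delta[1]$.

The poset $[k]$ is the image of an idempotent on $[1]^k$.
The functor $N$ preserves products, and an endomorphism of $\Delta[1]^k$ is determined by its effect on vertices.
It follows that $N[k]\cong\Delta[k]$, so $L\Delta[k]\simeq[k]$ for all $k$.
Then every $(\infty,n)$-category is a colimit of $(\infty,1)$-categories.
But $\Cat_1$ is closed under colimits in $\Cat_n$, since the inclusion has the right adjoint $X\mapsto X(-,[0],\ldots,[0])$.
This contradicts $n\ge 2$.
\end{proof}

\section{Outlook and questions}\label{sec:outlook}

\subsection{The case \texorpdfstring{$n=\infty$}{n = infinity}}

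Lemma~\ref{lem:pigeonhole} needs the first variable of $\eps_n$ to occur more often than all the later ones together.
The construction therefore has no evident limit as $n$ grows, and we have neither a model nor an obstruction for $n=\infty$.
There are several homotopy theories of $(\infty,\infty)$-categories, including the inductive and the coinductive one \cite{CH24,ORW26}, and the answer may depend on which is chosen.

\begin{qst}
Is the $\infty$-category of inductive, or of coinductive, $(\infty,\infty)$-categories a reflective subcategory of $\Psh(\Delta)$?
\end{qst}

\subsection{Fibrant objects and products}

Theorem~\ref{thm:model} describes the fibrant objects through nerves.
For $n=1$ they are also characterised by the inner horns.

\begin{qst}
For $n\ge 2$, is there an explicit family of inclusions of finite simplicial sets that detects the fibrant objects of the $(\infty,n)$-model structure?
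\end{qst}

\noindent For $n\ge 2$, the functor $L_n$ does not preserve products.
Indeed, $L_n\Delta[1]$ is a poset by Lemma~\ref{lem:edge}, and every $\Delta[k]$ is a retract of a power of $\Delta[1]$.
If $L_n$ preserved products, all its values would therefore be $(\infty,1)$-categories.

\begin{qst}
For $n\ge 2$, does $\sSet$ carry a cartesian model structure, with the monomorphisms as cofibrations, that presents $(\infty,n)$-categories?
\end{qst}

\end{document}
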